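\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{atheorem}{Theorem \ref{thmGroups}}
\newtheorem*{btheorem}{Theorem \ref{thmCounterexample}}
\newtheorem*{ctheorem}{Theorem \ref{thmIndependence}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RP{\mathbb{RP}}
\newcommand\K{\mathcal{K}}
\newcommand\U{\mathcal{U}}
\newcommand\B{\mathcal{B}}
\newcommand\PP{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
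\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Infinite powers of a finite poset]{The fixed point property for the infinite powers of a finite poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of M.S. Roddy, every finite power of a finite poset with the fixed point property has the fixed point property. We show that this fails for infinite powers. If $X^{\NN}$ has the fixed point property, then some point of $X$ is fixed by all the automorphisms of $X$, and the $13$-point model of the projective plane is therefore a counterexample. We also prove that, for finite posets, the fixed point property of all powers and the strong fixed point property of Duffus and Sauer are independent.
\end{abstract}

\maketitle

\section{Introduction}

A poset $X$ has the \emph{fixed point property} if every order-preserving map $X\to X$ has a fixed point. For finite posets this property is closely tied to topology. I. Rival proved that it holds for dismantlable posets \cite{Riv76}, which are the posets that are contractible as finite topological spaces in the sense of R.E. Stong \cite{Sto66}. K. Baclawski and A. Bj\"orner proved that it holds whenever the order complex $\K(X)$ is rationally acyclic \cite{BB79}. More recently, J. Barmak found finite posets with the fixed point property in the weak homotopy type of every connected finite complex \cite{Bar16}.

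Much of the work in the area has been driven by the behaviour of the fixed point property under products. In 1987 D. Duffus and N. Sauer introduced the \emph{strong fixed point property}, which asks for an order-preserving choice of a fixed point for each self-map \cite{DS87}. They showed that finite contractible posets have it, and that the product of a poset with the strong property and a poset with the ordinary one has the fixed point property. D. Pickering and M.S. Roddy proved that the two properties are not equivalent \cite{PR92}. In 1994 Roddy settled the finite product problem: if two finite posets have the fixed point property, so does their product \cite{Rod94}. This was later extended to products in which one factor has width $3$ \cite{Rod02}, or is chain-complete and has no infinite antichains (see \cite{Nie07}). Accounts of these developments can be found in B. Schr\"oder's survey \cite{Sch12} and book \cite{Sch16}.

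All these theorems concern finitely many factors. With infinitely many different factors the fixed point property can be lost for a trivial reason, since a product of fences of unbounded length is disconnected. This does not happen for the powers of a single finite poset, which are connected and chain-complete. One is thus led to the following question.

\begin{quote}
If a finite poset $X$ has the fixed point property, does the infinite power $X^{\NN}$ have it as well?
\end{quote}

The answer is affirmative when $X$ is contractible, and examples of powers with the fixed point property were studied by Schr\"oder in \cite{Sch06}. As far as we know, the question has remained open in general. Our main purpose is to answer it negatively. We do so by means of an obstruction which is invisible in the finite powers.

\begin{atheorem}
Let $X$ be a finite poset such that $X^{\NN}$ has the fixed point property. Then some point of $X$ is fixed by all the automorphisms of $X$. More generally, every action of a group on a retract of a finite power of $X$ has a global fixed point.
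\end{atheorem}

The fixed point property of $X$ only says that each automorphism has a fixed point of its own, and the difference appears already in a very small poset. Let $R$ be the face poset of the boundary of the octahedron, modulo the antipodal map. It has $13$ points and height $2$, and $\K(R)$ is a projective plane.

\begin{btheorem}
Every finite power of $R$ has the fixed point property, and no infinite power of $R$ has it.
\end{btheorem}

The height of this example is the least possible. The failure is not caused by the topology of the projective plane: in Corollary \ref{corWeakTypes} we obtain counterexamples in every connected finite weak homotopy type, including that of a point. Our fixed point free maps are built with the axiom of choice, and Proposition \ref{propBorel} shows that for $R^{\NN}$ no such map is Borel.

It is natural to try to repair the statement by assuming the strong fixed point property, which was designed to handle products. In the last section we prove that this hypothesis is neither sufficient nor necessary.

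\begin{ctheorem}
The following assertions hold:
\begin{enumerate}
\item There is a poset with $13$ points which has the strong fixed point property, and none of whose infinite powers has the fixed point property.
\item There is a poset with $22$ points which does not have the strong fixed point property, and all of whose powers have the fixed point property.
\end{enumerate}
Both posets have height $2$, and no finite poset of smaller height has either behaviour.
\end{ctheorem}

Throughout the paper, posets are non-empty, maps between posets are order-preserving, and powers and sets of maps carry the pointwise order. We work in ZFC.

\section{Preliminaries on finite spaces and fixed points}

We collect here the results that will be used later. The standard references for finite spaces are \cite{Bar11,MC66,Sto66}.

For a point $x$ of a poset $X$ we write $U_x=\{y:y\leq x\}$, $F_x=\{y:y\geq x\}$, $\hat U_x=U_x-\{x\}$ and $\hat F_x=F_x-\{x\}$. A \emph{fence} is a finite sequence in which consecutive terms are comparable, and $X$ is \emph{connected} if any two points are joined by a fence. The \emph{height} of $X$ is the dimension of the complex $\K(X)$ of its non-empty finite chains. A poset $Y$ is a \emph{retract} of $X$ if there are maps $i:Y\to X$ and $r:X\to Y$ such that $ri$ is the identity. In that case $Y$ inherits the fixed point property from $X$: if $f:Y\to Y$ is a map and $x$ is fixed by $ifr$, then $r(x)$ is fixed by $f$.

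A finite poset is a topological space whose open sets are the down-sets, and it is weak homotopy equivalent to $\K(X)$ \cite{MC66}. Two maps between finite posets are homotopic if and only if they are joined by a fence of maps. A point $x$ is a \emph{down beat point} if $\hat U_x$ has a maximum, and an \emph{up beat point} if $\hat F_x$ has a minimum. We will use the following facts about a finite poset $X$.

\begin{enumerate}
\item[(F1)] Removing a beat point does not change the homotopy type of $X$. If $X$ has a maximum or a minimum, it is contractible \cite{Sto66}.
\item[(F2)] If $X$ has no beat points, an automorphism of $X$ is homotopic only to itself \cite{Sto66}.
\item[(F3)] If $\hat U_x$ is contractible, then $\K(X-\{x\})$ and $\K(X)$ are homotopy equivalent \cite{BM08}.
\item[(F4)] If $\K(X)$ is $\QQ$-acyclic, then $X$ has the fixed point property \cite{BB79}.
\item[(F5)] If $X$ has height at most $1$ and the fixed point property, then it is contractible \cite{Riv76}.
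\end{enumerate}

Infinitely many homotopies, one for each coordinate of a power, need not combine into a fence of maps, because their lengths may be unbounded. For this reason we keep track of the number of steps of a homotopy, as Minian and Piterman do in \cite[Section 4]{MP18}.

\begin{definition}
Two maps $f,g:Z\to X$ between arbitrary posets are \emph{homotopic in $n$ steps}, written $f\sim_n g$, if they are the ends of a fence of maps $f=h_0,h_1,\ldots,h_n=g$.
\end{definition}

Given $f:X^I\to X^I$, we denote its coordinates by $f_i:X^I\to X$. The first part of the next lemma is a case of the theorem of Abian and Brown \cite{AB61}.

\begin{lemma}\label{lemmaSteps}
Let $X$ be a finite poset, $I$ a set and $f,g:X^I\to X^I$ two maps.
\begin{enumerate}
\item If $x$ and $f(x)$ are comparable for some $x$, then $f$ has a fixed point.
\item Suppose that there is an $n$ such that $f_i\sim_n g_i$ for all $i\in I$. Then $f$ has a fixed point if and only if $g$ has one.
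\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\leq f(x)$, the other case being dual. Every non-empty chain of $X^I$ has a supremum, given by the maximum in each coordinate, and the set $\{z:z\leq f(z)\}$ is closed under such suprema. By Zorn's lemma this set has a maximal element $z$. Since $f(z)$ also belongs to it, $f(z)=z$.

We now prove (2). By repeating terms, a fence of $n$ steps can be written as a fence of $2n$ steps of the form $h_0\leq h_1\geq h_2\leq\cdots\geq h_{2n}$. Doing this in every coordinate, we get $f\sim_{2n}g$. We may therefore assume that $f$ and $g$ are comparable. Then a fixed point of one of them is comparable with its image under the other, and (1) applies.
\end{proof}

\begin{remark}\label{remarkContractible}
If $X$ is finite and contractible, there is an $n$ such that every map with target $X$ is homotopic in $n$ steps to a constant. By Lemma \ref{lemmaSteps}, all the powers of $X$ have the fixed point property.
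\end{remark}

We write $\End(X)$ for the poset of self-maps of $X$ and $\Aut(X)$ for its group of automorphisms. A \emph{selection map} for $X$ is an order-preserving map $\Phi:\End(X)\to X$ such that $\Phi(f)$ is a fixed point of $f$ for every $f$. The poset $X$ has the \emph{strong fixed point property} if it admits a selection map \cite{DS87}. For finite spaces this coincides with M. Szymik's universal fixed point property \cite[Proposition 8.1]{Szy15}.

Finally, we need Sikorski's extension theorem \cite{Sik48}: a homomorphism from a subalgebra of a Boolean algebra $A$ to a complete Boolean algebra extends to a homomorphism defined on $A$.

\section{Group actions and the answer to the question on infinite powers}

In this section we prove the obstruction and deduce the counterexamples. We first show that $X^{\NN}$ retracts onto a poset of $X$-valued functions on a space of sequences, defined up to nowhere dense sets. On this poset we then write a fixed point equation which can be solved along each orbit of the shift, but not by a single function. A similar mechanism is behind R.S. Simon's games without measurable equilibria \cite{Sim03}.

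Let $X$ be a finite poset and $G$ a finite group. Give $C=G^{\NN}$ the product topology. For a finite word $w$ in the alphabet $G$ and $t\in C$, we denote by $wt$ their concatenation. The cylinders $wC$ form a countable basis of clopen sets. We say that a condition on $t\in C$ holds \emph{almost everywhere} if it holds on a dense open set. Since $t\mapsto wt$ is a homeomorphism from $C$ onto the open set $wC$, a condition which holds almost everywhere is satisfied by $wt$ for almost every $t$.

Let $L$ be the set of locally constant functions $u:D\to X$ defined on dense open subsets $D\subseteq C$, where two functions are identified if they agree almost everywhere. We order $L$ by letting $u\leq v$ if $u(t)\leq v(t)$ almost everywhere.

\begin{lemma}\label{lemmaRetract}
The poset $L$ is a retract of $X^{\NN}$.
\end{lemma}

\begin{proof}
We use the classical Boolean power construction \cite{Fos53}. For a Boolean algebra $A$, let $X[A]$ be the set of families $a=(a_x)_{x\in X}$ of pairwise disjoint elements of $A$ with join $1$. Put $a\leq a'$ if $a_x\wedge a'_y=0$ whenever $x\not\leq y$. A homomorphism $A\to A'$ induces a map $X[A]\to X[A']$ which preserves this relation, and the assignment is functorial.

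For the power set algebra $\PP(\NN)$, sending a sequence to the family of its fibres identifies $X^{\NN}$ with $X[\PP(\NN)]$. Let $\B$ be the complete Boolean algebra of regular open subsets of $C$. A family $(b_x)\in X[\B]$ consists of disjoint open sets with dense union, so it defines an element of $L$, equal to $x$ on $b_x$. This is a bijection $X[\B]\to L$, whose inverse sends $u$ to the family of the interiors of the closures of the sets $u^{-1}(x)$. It is an isomorphism of posets, because two locally constant functions satisfy $u\leq v$ almost everywhere if and only if they do so on their whole common domain.

It is thus enough to show that the Boolean algebra $\B$ is a retract of $\PP(\NN)$. List the cylinders as $V_0,V_1,\ldots$, allowing repetitions, and choose for each $n$ an ultrafilter $\U_n$ of $\B$ containing $V_n$. Then
\[\iota:\B\to\PP(\NN),\qquad \iota(b)=\{n:b\in\U_n\}\]
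is a homomorphism. It is injective, since every non-empty open set contains a cylinder. By Sikorski's theorem, the inverse $\iota(\B)\to\B$ extends to a homomorphism $\rho:\PP(\NN)\to\B$, and $\rho\iota$ is the identity.
\end{proof}

\begin{theorem}\label{thmGroups}
Let $X$ be a finite poset such that $X^{\NN}$ has the fixed point property. Then some point of $X$ is fixed by all the automorphisms of $X$. More generally, every action of a group on a retract of a finite power of $X$ has a global fixed point.
\end{theorem}

\begin{proof}
Take $G=\Aut(X)$ in the construction above. If $u:D\to X$ represents an element of $L$, define
\[\Psi(u)(gt)=g\cdot u(t)\qquad (g\in G,\ t\in D).\]
Here $gt$ is the sequence with first letter $g$ and tail $t$, and the dot denotes the action of $G$ on $X$. The function $\Psi(u)$ is locally constant on the dense open set $\bigcup_g gD$. If $u\leq v$ almost everywhere, then $\Psi(u)\leq\Psi(v)$ almost everywhere. Hence $\Psi:L\to L$ is well defined and order-preserving.

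By Lemma \ref{lemmaRetract}, $\Psi$ has a fixed point $u$. This means that, for every $g\in G$,
\begin{equation}\label{eqCocycle}
u(gt)=g\cdot u(t)\quad\text{for almost every }t.
\end{equation}
By induction on $k$ we obtain, for every word $w=g_1\ldots g_k$,
\[u(wt)=(g_1\cdots g_k)\cdot u(t)\quad\text{for almost every }t.\]
Since $u$ is locally constant on a non-empty open set, we can choose $w$ so that $u$ is defined and has a constant value $y$ on the cylinder $wC$. It follows that $u$ is almost everywhere equal to the point $x=(g_1\cdots g_k)^{-1}\cdot y$. Substituting this in \eqref{eqCocycle} gives $x=g\cdot x$ for every $g\in G$.

For the last assertion, let $Y$ be a retract of $X^n$, with $n\geq1$. Then $Y^{\NN}$ is a retract of $(X^n)^{\NN}\cong X^{\NN}$, so it has the fixed point property. By what we have just proved, $\Aut(Y)$ fixes a point of $Y$.
\end{proof}

We now describe the poset which answers the question.

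\begin{example}\label{exampleR}
Order the set $\{-,0,+\}$ by $0<-$ and $0<+$, and let
\[S=\{-,0,+\}^3-\{(0,0,0)\}.\]
This is the face poset of the boundary of the octahedron. Let $R$ be its quotient by the involution $s\mapsto -s$, ordered by $[s]\leq[s']$ if $s\leq s'$ or $s\leq -s'$. The poset $R$ has $3$ minimal points, $6$ points of middle height and $4$ maximal points. It is the familiar $13$-point model of the projective plane (see \cite{CO18}).

The elements $s$ and $-s$ have neither a common upper bound nor a common lower bound in $S$. Therefore the quotient map $q:S\to R$ sends $U_s$ and $F_s$ isomorphically onto $U_{[s]}$ and $F_{[s]}$, and $\K(S)\to\K(R)$ is the double covering $S^2\to\RP^2$. Each minimal point of $R$ has $4$ upper covers, each middle point has $2$ upper and $2$ lower covers, and each maximal point has $3$ lower covers. So $R$ has no beat points.
\end{example}

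\begin{theorem}\label{thmCounterexample}
Every finite power of $R$ has the fixed point property, and no infinite power of $R$ has it.
\end{theorem}

\begin{proof}
The complex $\K(R^n)$ is homeomorphic to $(\RP^2)^n$, which is $\QQ$-acyclic. The first assertion follows from (F4).

Consider the automorphisms
\[\alpha[s_1,s_2,s_3]=[s_2,s_3,s_1],\qquad \beta[s_1,s_2,s_3]=[-s_1,s_2,s_3].\]
If $\alpha$ fixes $[s]$, then $(s_2,s_3,s_1)=\pm(s_1,s_2,s_3)$. The minus sign would give $s_i=-s_i$ for all $i$, which is impossible. So $[+,+,+]$ is the only fixed point of $\alpha$, and it is moved by $\beta$. By Theorem \ref{thmGroups}, $R^{\NN}$ does not have the fixed point property. If $I$ is any infinite set, $R^{\NN}$ is a retract of $R^I$, and the result follows.
\end{proof}

By (F5) and Remark \ref{remarkContractible}, there is no counterexample of height less than $2$. On the other hand, no condition on the homotopy type of $\K(X)$ can rule out counterexamples.

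\begin{corollary}\label{corWeakTypes}
For every connected finite simplicial complex $K$ there is a finite poset $X$ with the fixed point property such that $\K(X)$ is homotopy equivalent to $K$ and no infinite power of $X$ has the fixed point property.
\end{corollary}

\begin{proof}
Floyd and Richardson constructed a simplicial action of the alternating group $A_5$ on a triangulated disk without global fixed points \cite{FR59}. Let $W$ be the face poset of this disk. It has the fixed point property by (F4). No element of $W$ is fixed by $A_5$, since the barycenter of an invariant simplex would be a fixed point. By \cite[Theorem 1]{Bar16} and its proof, there is a finite poset $Z$ with the fixed point property such that $\K(Z)$ is homotopy equivalent to $K$.

Form $X$ by identifying a maximal point of $W$ with a maximal point of $Z$, and call this point $*$. Then $\K(X)=\K(W)\vee\K(Z)$ is homotopy equivalent to $K$. Each of $W$ and $Z$ is a retract of $X$, by the map which sends the other one to $*$. Theorem \ref{thmGroups}, applied to the retract $W$, shows that $X^{\NN}$ does not have the fixed point property, and so neither does any infinite power.

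It remains to see that $X$ has the fixed point property. Given $f:X\to X$, choose $V\in\{W,Z\}$ with $f(*)\in V$, and let $r:X\to V$ be the retraction. There is a point $v\in V$ with $rf(v)=v$. If $f(v)\notin V$, then $v=*$, contrary to the choice of $V$. Hence $f(v)=v$.
\end{proof}

For some families of posets the obstruction is the only one. Let $\mathcal{S}_p(G)$ be the poset of non-trivial $p$-subgroups of a finite group $G$, where $p$ is a prime dividing $|G|$.

\begin{corollary}
The poset $\mathcal{S}_p(G)^{\NN}$ has the fixed point property if and only if $G$ has a non-trivial normal $p$-subgroup.
\end{corollary}

\begin{proof}
The non-trivial normal $p$-subgroups are the global fixed points of the conjugation action, so one implication is Theorem \ref{thmGroups}. If such a subgroup exists, then $\mathcal{S}_p(G)$ is contractible \cite{Sto84}, and Remark \ref{remarkContractible} applies.
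\end{proof}

\section{Infinite powers and the strong fixed point property}

We now compare the fixed point property of the powers with the existence of a selection map. We begin by classifying the maps from the powers of $R$ to $R$.

If $\U$ is an ultrafilter on a set $I$ and $x\in R^I$, we write $\lim_{\U}x$ for the unique value that $x$ takes on a member of $\U$. The point $[+,+,+]$ lies above the three minimal points of $R$. We denote by $e$ the constant element of $R^I$ with this value. Every element of $R^I$ has a common lower bound with $e$, and in particular $R^I$ is connected.

A map $h:Z\to R$ \emph{lifts} if $h=q\tilde h$ for some map $\tilde h:Z\to S$. Fences of $R$ lift uniquely to $S$ once the first point is chosen. Hence, for connected $Z$, the map $h$ lifts if and only if it sends each closed fence to a fence whose lifts are closed, and in that case it has exactly two lifts $\pm\tilde h$. For finite connected $Z$, this means that $h$ induces the trivial homomorphism $\pi_1(\K(Z))\to\pi_1(\K(R))=\ZZ_2$.

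\begin{lemma}\label{lemmaLift}
The following assertions hold:
\begin{enumerate}
\item Every map $R\to R$ which is not an automorphism lifts.
\item To each map $h:R^I\to R$ which lifts one can assign a map $h':R^I\to R$ such that $h'\leq h$ and $h'(x)\leq h(e)$ for all $x$, in such a way that $h\leq k$ implies $h'\leq k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A self-map of a finite poset which is not an automorphism misses a point $y$. The complex $\K(R-\{y\})$ is a deformation retract of the complement of a point in $\RP^2$, so its fundamental group is $\ZZ$. Since every homomorphism $\ZZ_2\to\ZZ$ is trivial, (1) follows.

Two elements of $S$ with a common lower bound have an infimum, which is computed coordinatewise. As $x$ and $e$ have a common lower bound, we can define
\[h'(x)=q\big(\tilde h(x)\wedge\tilde h(e)\big).\]
This is order-preserving in $x$ and independent of the choice of the lift. Clearly $h'(x)\leq h(x)$ and $h'(x)\leq h(e)$.

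Suppose that $h\leq k$, and choose lifts $\tilde h$ and $\tilde k$. For each $x$ there is a unique sign $\varepsilon(x)$ with $\tilde h(x)\leq\varepsilon(x)\tilde k(x)$. If $x\leq y$, then $\tilde h(x)$ lies below both $\varepsilon(x)\tilde k(y)$ and $\varepsilon(y)\tilde k(y)$, so $\varepsilon(x)=\varepsilon(y)$. By connectedness $\varepsilon$ is constant. Changing $\tilde k$ if necessary, we have $\tilde h\leq\tilde k$, and then $h'\leq k'$.
\end{proof}

\begin{proposition}\label{propClassification}
Every map $h:R^I\to R$ satisfies one of the following conditions:
\begin{enumerate}
\item $h$ is homotopic in $2$ steps to a constant map,
\item $h(x)=\sigma(\lim_{\U}x)$ for some $\sigma\in\Aut(R)$ and some ultrafilter $\U$ on $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $h$ lifts, Lemma \ref{lemmaLift} gives (1). Otherwise there is a closed fence $\gamma$ in $R^I$ whose image has non-closed lifts. Call a finite partition $\lambda$ of $I$ \emph{fine} if all the terms of $\gamma$ are constant on its blocks. Fine partitions exist, and their finite refinements are fine. We identify $R^{\lambda}$ with the set of elements of $R^I$ which are constant on the blocks of $\lambda$.

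If $\lambda$ is fine, the restriction of $h$ to $R^{\lambda}$ is non-trivial on fundamental groups. The fundamental group of a finite product is generated by those of the factors. So there is a block $B_\lambda$ such that, after fixing the values on the other blocks, $h$ gives a map $R\to R$ which does not lift. This map is an automorphism $\sigma$ by Lemma \ref{lemmaLift}. Since the powers of $R$ are connected, any other choice of values on the remaining blocks gives a homotopic map, which equals $\sigma$ by (F2). Therefore
\[h(x)=\sigma(x_{B_\lambda})\qquad\text{for all }x\in R^{\lambda}.\]
This formula determines $B_\lambda$, and evaluating it at the constant elements shows that $\sigma$ does not depend on $\lambda$. It also shows that $B_\mu\subseteq B_\lambda$ whenever $\mu$ refines $\lambda$. Consequently, the subsets of $I$ which contain some $B_\lambda$ form an ultrafilter $\U$. Each $x\in R^I$ belongs to $R^{\lambda}$ for some fine $\lambda$, and (2) follows.
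\end{proof}

A first consequence is that the maps provided by Theorem \ref{thmCounterexample} cannot be Borel. Here $R^{\NN}$ is regarded as a countable product of finite discrete spaces.

\begin{proposition}\label{propBorel}
Every order-preserving Borel map $f:R^{\NN}\to R^{\NN}$ has a fixed point.
\end{proposition}

\begin{proof}
Suppose that $f_i=\sigma\lim_{\U}$. Fix two points $a\neq b$ of $R$, and for $A\subseteq\NN$ let $x^A$ be equal to $a$ on $A$ and to $b$ elsewhere. Then $\U=\{A:f_i(x^A)=\sigma(a)\}$ is a Borel subset of $2^{\NN}$. Non-principal ultrafilters are not Lebesgue measurable \cite{Sie38}, so $\U$ is principal. By Proposition \ref{propClassification} and Lemma \ref{lemmaSteps}, we may therefore assume that each $f_i$ depends on at most one coordinate.

The sets $E_n=\{x:f_i(x)=x_i\text{ for all }i<n\}$ are then closed and decreasing. They are non-empty, as we see by fixing the coordinates $i\geq n$ and using the fixed point property of $R^n$. By compactness they have a common point.
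\end{proof}

\begin{proposition}\label{propStrongR}
The poset $R$ has the strong fixed point property.
\end{proposition}

\begin{proof}
By (F2), an automorphism is comparable with no other element of $\End(R)$. So we may select any of its fixed points. If $f$ is not an automorphism, let $f'$ be the map given by Lemma \ref{lemmaLift} when $I$ is a singleton. We have $f'(f(e))\leq f(e)$, so the iterates of $f(e)$ under $f'$ decrease. As $R$ has height $2$, the point $y=(f')^2(f(e))$ is fixed by $f'$. Now $y=f'(y)\leq f(y)$, and for the same reason $f^2(y)$ is fixed by $f$. Define
\[\Phi(f)=f^2(f')^2f(e).\]
If $f\leq g$, then $f'\leq g'$, and hence $\Phi(f)\leq\Phi(g)$.
\end{proof}

For the opposite direction we need a sufficient condition for the fixed point property of all powers which is weaker than contractibility. Given $z\in X$, let $\St(z)$ be the subposet of points which have a common lower bound with $z$.

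\begin{proposition}\label{propCriterion}
Let $X$ be a finite poset with a point $s$ which lies above all its minimal points. If $\St(z)$ is contractible for every $z\not\leq s$, then all the powers of $X$ have the fixed point property.
\end{proposition}

\begin{proof}
The poset $X$ is finite and connected. So there is an $n$ such that, for every $z\not\leq s$, the inclusion $\St(z)\hookrightarrow X$ is homotopic in $n$ steps to the constant map $s$.

Let $f:X^I\to X^I$ be a map, and let $\bar s\in X^I$ be the constant element with value $s$. If $f_i(\bar s)\leq s$, put $g_i=f_i$. Otherwise let $g_i$ be the constant map $s$. In this case the image of $f_i$ is contained in $\St(f_i(\bar s))$, because every element of $X^I$ has a common lower bound with $\bar s$. Thus $f_i\sim_n g_i$ for all $i$. Since $g(\bar s)\leq\bar s$, both parts of Lemma \ref{lemmaSteps} together show that $f$ has a fixed point.
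\end{proof}

Let $Y$ be a finite connected bipartite graph, with parts $Y_0$ and $Y_1$. We regard it as a poset by setting $a<b$ when $a\in Y_0$ and $b\in Y_1$ are adjacent. Let $d$ be the graph distance, and $B_k(y)$ the set of vertices at distance at most $k$ from $y$. The balls $B_2(a)$ with $a\in Y_0$ and $B_3(b)$ with $b\in Y_1$ are down-sets. If $Y$ has girth at least $2k+2$, each ball $B_k(y)$ induces a tree.

\begin{definition}
The poset $X(Y)$ is obtained from $Y$ by adding a maximal point $s$ with $\hat U_s=Y$ and, for each $a\in Y_0$, a maximal point $t_a$ with $\hat U_{t_a}=B_2(a)$.
\end{definition}

\begin{proposition}\label{propNoSelection}
Suppose that $Y$ has girth at least $8$ and more edges than vertices. Then $X(Y)$ has the fixed point property, but not the strong fixed point property.
\end{proposition}

\begin{proof}
Each $B_2(a)$ is a tree, and hence a contractible poset. By (F3), we can remove all the points $t_a$ without changing the homotopy type of the order complex. What remains has the maximum $s$, so $X(Y)$ has the fixed point property by (F4).

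For $y\in Y$, let $r_y:B_3(y)\to B_1(y)$ be the map which fixes $y$ and sends any other vertex $x$ to the neighbour of $y$ on the unique shortest path from $y$ to $x$. It fixes $B_1(y)$. It is order-preserving, since two adjacent vertices of the tree $B_3(y)$ either lie both in $B_1(y)$ or have the same image. For $a\in Y_0$ and $b\in Y_1$, define self-maps of $X(Y)$ by
\[
f_a(x)=\begin{cases} r_a(x)&\text{if }x\in B_2(a),\\ s&\text{if }x=t_a,\\ t_a&\text{otherwise,}\end{cases}
\qquad
f_b(x)=\begin{cases} r_b(x)&\text{if }x\in B_3(b),\\ b&\text{otherwise.}\end{cases}
\]
The map $f_b$ is order-preserving because $B_3(b)$ is a down-set and $b$ is the maximum of $B_1(b)$. To check $f_a$, take $x<x'$. If $x'\in B_2(a)$, then $x\in B_2(a)$ and $r_a(x)\leq r_a(x')$. If $x'=t_a$, then $f_a(x)\in Y$ lies below $s=f_a(x')$. In the remaining case $f_a(x')=t_a$, and $f_a(x)\in B_1(a)\cup\{t_a\}$ because $x$ is not maximal. Note that $f_a$ interchanges $s$ and $t_a$. It follows that the set of fixed points of $f_y$ is
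\[\Fix(f_y)=B_1(y)\qquad\text{for every }y\in Y.\]

We claim that $f_b\leq f_a$ whenever $a<b$. If $x\notin B_2(a)$, then $f_b(x)\leq b\leq f_a(x)$, since both $s$ and $t_a$ lie above $b$. Now let $x\in B_2(a)\subseteq B_3(b)$. Deleting the edge $ab$ splits the tree $B_3(b)$ into two components. If $x$ is in the component of $b$, then $r_a(x)=b\geq r_b(x)$. If it is in the component of $a$, then $r_b(x)=a\leq r_a(x)$. This proves the claim.

Suppose that $\Phi$ is a selection map, and put $\varphi(y)=\Phi(f_y)\in B_1(y)$. For each edge $a<b$ we have $\varphi(b)\leq\varphi(a)$. We show that
\begin{equation}\label{eqPointer}
\varphi(a)=b\qquad\text{or}\qquad\varphi(b)=a.
\end{equation}
If not, $\varphi(a)$ lies in the component of $a$ and $\varphi(b)$ lies in the component of $b$. The only comparable pair of this kind is $\varphi(a)=a$, $\varphi(b)=b$, and this would give $b\leq a$, a contradiction.

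By \eqref{eqPointer}, every edge of $Y$ has the form $\{y,\varphi(y)\}$ for some vertex $y$. This is impossible, since $Y$ has more edges than vertices.
\end{proof}

\begin{proposition}\label{propPowersXY}
If $Y$ has girth at least $10$, all the powers of $X(Y)$ have the fixed point property.
\end{proposition}

\begin{proof}
The point $s$ lies above all the minimal points, and the only points which are not below $s$ are the $t_a$. By Proposition \ref{propCriterion}, it suffices to show that
\[\St(t_a)=B_3(a)\cup\{s\}\cup\{t_c:c\in Y_0,\ d(a,c)\leq4\}\]
is contractible. We use that $B_4(a)$ is a tree, which we root at $a$, and we remove beat points in three rounds.

First, a vertex at distance $3$ from $a$ has only its parent below it in $\St(t_a)$. So these vertices are down beat points, and we remove them. Next, if $d(a,c)=4$, the only remaining point below $t_c$ is the midpoint of the path from $a$ to $c$. We remove these down beat points $t_c$ as well.

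Finally, let $x$ be a vertex at distance $2$ from $a$, with parent $b$. The remaining points above $x$ are $b$, $s$, and the $t_c$ with $d(a,c)\leq2$ and $d(c,x)\leq2$. Such a vertex $c$ is equal to $a$ or is a child of $b$, so $b<t_c$. Hence $b$ is the minimum of the points above $x$, and $x$ is an up beat point. After removing all these vertices $x$ we are left with
\[B_1(a)\cup\{s\}\cup\{t_c:c\in Y_0,\ d(a,c)\leq2\},\]
which has the minimum $a$. The result follows from (F1).
\end{proof}

\begin{example}\label{exampleTheta}
Let $\Theta_k$ be the bipartite graph formed by two vertices joined by three internally disjoint paths of length $k$. It has $3k-1$ vertices, $3k$ edges and girth $2k$. The two parts of $\Theta_5$ have $7$ vertices each, so $X(\Theta_5)$ has $14+7+1=22$ points. It satisfies the hypotheses of Propositions \ref{propNoSelection} and \ref{propPowersXY}.

If one only wants to exclude a selection map, one can use $\Theta_4$, taking as $Y_0$ its part with $5$ vertices. Then $X(\Theta_4)$ is a poset of height $2$ with $17$ points and contractible order complex which does not have the strong fixed point property.
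\end{example}

We can now put the two examples together.

\begin{theorem}\label{thmIndependence}
The following assertions hold:
\begin{enumerate}
\item There is a poset with $13$ points which has the strong fixed point property, and none of whose infinite powers has the fixed point property.
\item There is a poset with $22$ points which does not have the strong fixed point property, and all of whose powers have the fixed point property.
\end{enumerate}
Both posets have height $2$, and no finite poset of smaller height has either behaviour.
\end{theorem}

\begin{proof}
For (1) take $R$, and apply Theorem \ref{thmCounterexample} and Proposition \ref{propStrongR}. For (2) take the poset $X(\Theta_5)$ of Example \ref{exampleTheta}. A finite poset of height at most $1$ with the fixed point property is contractible by (F5). It then has the strong fixed point property by \cite{DS87}, and all its powers have the fixed point property by Remark \ref{remarkContractible}.
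\end{proof}

\begin{remark}
By (2), contractibility is not necessary for the fixed point property of all the powers of a finite poset. We do not know whether the necessary condition on retracts in Theorem \ref{thmGroups} is also sufficient.
\end{remark}

\end{document}
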